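\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\let\mod=\undefined
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Ql}{{\mathbb Q}_\ell}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CX}{{\mathcal X}}
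\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Rationally smooth and complete intersection orbit closures in module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We classify the finite dimensional modules over a finitely generated algebra whose orbit closures are rationally smooth, and deduce that an orbit closure with regular normalization is itself regular. We also compute the embedding codimension of every orbit closure, and characterize the rigid faithful modules over triangular algebras whose orbit closures are local complete intersections. The base field is algebraically closed of any characteristic.
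\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of arbitrary characteristic. Algebras are associative, unital and finitely generated over $k$, and modules are left modules of finite dimension. The homomorphisms from an algebra $A$ to the algebra of $d\times d$-matrices form an affine variety $\mod_A(d)$, on which $\GL(d)$ acts by conjugation. A $d$-dimensional $A$-module $M$ determines an orbit $\CO_M$, and our subject is the singularities of its closure $\ov{\CO}_M$.

Put $B=A/\Ann(M)$. Loc and Zwara \cite{LZ} proved that $\ov{\CO}_M$ is regular exactly when $B$ is hereditary and $\Ext^1_B(M,M)=0$. Later they characterized the orbit closures which are local hypersurfaces \cite{LZhyp}. For Dynkin quivers, rationally smooth orbit closures are regular, by B\'edard and Schiffler \cite{BS} in type $\mathbb A$ and by Caldero and Schiffler \cite{CS} in all types. Bobi\'nski \cite{Bob} showed that closures of maximal orbits for Euclidean quivers are complete intersections.

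Our first result replaces regularity in the theorem of \cite{LZ} by a cohomological condition at a single point. Fix a prime $\ell$ invertible in $k$. We write $H^\ast_y(Y)$ for the cohomology of a variety $Y$ with coefficients in $\Ql$ and support in a point $y$. An irreducible variety is \emph{rationally smooth} if this space is one-dimensional at every point. An example is the cone $\CN(n)$ of nilpotent $n\times n$-matrices \cite{BM}, \cite{Lus}. This cone is irreducible and normal of dimension $n^2-n$ (see \cite{Jan}), and it is singular for $n\geq2$.

Let $S_i$, $i\in Q_0$, be the simple $B$-modules, and let $d_i\geq1$ be the multiplicity of $S_i$ as a composition factor of $M$. The quiver $Q$ of $B$ has $\dim_k\Ext^1_B(S_i,S_j)$ arrows from $i$ to $j$. We call $Q$ \emph{almost acyclic} if it has at most one loop at each vertex and no oriented cycle remains after the loops are deleted. The orbit of $S=\bigoplus S_i^{d_i}$ is the unique closed orbit in $\ov{\CO}_M$, and we regard $S$ as a point of it.

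\begin{thm}\label{main}
The following conditions are equivalent for any $A$-module $M$.
\begin{enumerate}
\item[(1)] The variety $\ov{\CO}_M$ is rationally smooth.
\item[(2)] The space $H^\ast_S(\ov{\CO}_M)$ is one-dimensional.
\item[(3)] The space $H^\ast_z(Z)$ is one-dimensional, where $Z$ is the normalization of $\ov{\CO}_M$ and $z$ is a point over $S$.
\item[(4)] The quiver $Q$ is almost acyclic, $\Ext^1_B(M,M)=0$, and $B$ is Morita equivalent to
$$
kQ/\langle\gamma^{d_i}\mid\gamma:i\to i\text{ is a loop in }Q\rangle,
$$
with $S_i$ corresponding to the vertex $i$.
\end{enumerate}
If they hold, then $\ov{\CO}_M$ is a Zariski locally trivial bundle over $\CO_S$. Its fibre is the product of an affine space and the cones $\CN(d_i)$, where $i$ runs over the vertices with a loop.
\end{thm}

\begin{cor}\label{regular}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The variety $\ov{\CO}_M$ is regular.
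\item[(b)] The normalization of $\ov{\CO}_M$ is regular.
\item[(c)] The algebra $B$ is hereditary and $\Ext^1_B(M,M)=0$.
\end{enumerate}
For $k=\BC$ they hold if and only if $\ov{\CO}_M$ is a topological manifold. If $\Ext^1_A(S_i,S_i)=0$ for all $i$, they hold if and only if $\ov{\CO}_M$ is rationally smooth.
\end{cor}

The equivalence of (a) and (c) is the theorem of \cite{LZ}, which our proofs do not use. The last assertion extends the results of \cite{BS} and \cite{CS} to all quivers without loops, with arbitrary admissible relations.

The second result measures the failure of regularity for an arbitrary module. The \emph{embedding codimension} of an irreducible variety $Y$ is the maximum of $\dim_k\CT_{Y,y}-\dim Y$ over $y\in Y$, where $\CT_{Y,y}$ is the tangent space.

\begin{thm}\label{embed}
The embedding codimension of $\ov{\CO}_M$ equals
\begin{multline*}
\dim_k\End_B(M)-\dim_k\End_B(S)\\
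+\dim_k\Ext^1_B(S,S)-\sum_{i\in Q_0}\dim_k\Ext^1_B(S_i,S_i).
\end{multline*}
\end{thm}

The papers \cite{LZ} and \cite{LZhyp} concern embedding codimensions zero and one. In characteristic zero the formula can also be derived from complete reducibility and the invariant theory of quivers \cite{LP}. The point of our argument is that it works in every characteristic.

Finally, we replace regularity by the complete intersection property.

\begin{thm}\label{ci}
Assume that $B$ is triangular, that is, $Q$ has no oriented cycles. If $\ov{\CO}_M$ is a local complete intersection, then $\gldim B\leq2$, $\Ext^2_B(M,M)=0$, and the modules in $\mod_B(d)$ with the same composition multiplicities as $M$ form an irreducible variety. If $\Ext^1_B(M,M)=0$, the converse holds.
\end{thm}

The assumption on $Q$ cannot be omitted, as the module $M=B=k[x]/(x^2)$ shows. We do not classify the local complete intersections among all orbit closures. Proposition~\ref{example} shows that, unlike rational smoothness and embedding codimension, this property is not determined by $B$, the numbers $d_i$ and the algebra $\Ext^\ast_B(M,M)$, even when $B$ is hereditary.

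Section~2 reduces the theorems to statements about representations of quivers. These are proved in Section~3 (tangent spaces), Section~4 (local cohomology) and Section~5 (complete intersections). Standard facts on algebras and quivers can be found in \cite{ASS}.

\section{Reduction to representations of quivers}

An arrow $\alpha\in Q_1$ goes from $s(\alpha)$ to $t(\alpha)$. Paths are composed from right to left, $\eps_i$ is the trivial path at $i$, and $\CR_Q$ is the ideal of $kQ$ generated by the arrows. Put $\dd=(d_i)$, $V_i=k^{d_i}$ and $V=\bigoplus V_i$. The group $G=\prod\GL(V_i)$ acts by conjugation, written $g\ast W$, on
$$
\rep_Q(\dd)=\bigoplus_{\alpha\in Q_1}\Hom_k(V_{s(\alpha)},V_{t(\alpha)}).
$$
For $W\in\rep_Q(\dd)$ and $\rho\in kQ$ we view $W_\rho$ as an endomorphism of $V$, and we denote the polynomial map $W\mapsto W_\rho$ by $X_\rho$.

The algebra $B$ is Morita equivalent to $\Lambda=kQ/I$, where $I$ is admissible: it lies in $\CR_Q^2$ and contains a power of $\CR_Q$. The module $M$ corresponds to some $N\in\rep_Q(\dd)$ with $\Ann(N)=I$. We keep this notation throughout, and put
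$$
\CX=\ov{\CO}_N\subseteq\rep_Q(\dd).
$$
The variety $\CX$ contains $0$. Every representation in $\CX$ is annihilated by $I$, and hence is nilpotent.

Let $R$ be the algebra of polynomial functions on $\rep_Q(\dd)$, let $\mm$ be the ideal of $0$, and let $\fa$ be the ideal of $\CX$. The entries of the matrices $X_\rho$, $\rho\in I$, define a closed subscheme $\rep_{Q,I}(\dd)$ containing $\CX$. Voigt's lemma (see \cite{Gab}) states that
\begin{equation}\label{voigt}
\CT_{\rep_{Q,I}(\dd),N}/\CT_{\CO_N,N}\simeq\Ext^1_\Lambda(N,N).
\end{equation}

Let $\CZ_Q(\dd)$ consist of the $W\in\rep_Q(\dd)$ such that $W_\gamma$ is nilpotent for each loop $\gamma$. It is a product of an affine space and nilpotent cones, so it is irreducible, normal and rationally smooth. We shall prove the following three statements.

\begin{thm}\label{tangent}
$\CT_{\CX,0}=\{W\in\rep_Q(\dd)\mid\tr W_\gamma=0\text{ for each loop }\gamma\}$.
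\end{thm}

\begin{thm}\label{sphere}
Let $Z$ be either $\CX$ or its normalization, and let $z\in Z$ lie over $0$. If $H^\ast_z(Z)$ is one-dimensional, then $Q$ is almost acyclic and $\CX=\CZ_Q(\dd)$.
\end{thm}

\begin{thm}\label{ciquiver}
Suppose that $Q$ has no oriented cycles. If $\CX$ is a local complete intersection, then $\gldim\Lambda\leq2$, $\Ext^2_\Lambda(N,N)=0$ and $\rep_{Q,I}(\dd)$ is irreducible. If $\Ext^1_\Lambda(N,N)=0$, the converse holds.
\end{thm}

The conclusion of Theorem~\ref{sphere} has the following algebraic meaning.

\begin{lem}\label{translate}
Let $Q$ be almost acyclic, and let $I_0$ be the ideal generated by the powers $\gamma^{d_{s(\gamma)}}$ of the loops. Then $\CX=\CZ_Q(\dd)$ if and only if $I=I_0$ and $\Ext^1_\Lambda(N,N)=0$.
\end{lem}

\begin{proof}
We first show that $X_\rho$ vanishes on $\CZ_Q(\dd)$ precisely when $\rho\in I_0$. One implication is clear. For the other we may assume that $\rho$ is a combination of paths with common endpoints of the form
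$$
\gamma_m^{p_m}\alpha_m\cdots\gamma_1^{p_1}\alpha_1\gamma_0^{p_0},
$$
where no $\alpha_l$ is a loop, and $\gamma_l^{p_l}$ is either a trivial path or a power of a loop with $p_l<d_{s(\gamma_l)}$. By scaling the matrices $W_\alpha$ independently, we may also assume that the sequence $\alpha_1,\ldots,\alpha_m$ is the same in all terms. These arrows are pairwise distinct. Take a nilpotent Jordan block for each loop, and let the $W_{\alpha_l}$ run over all matrix units. The entries of $W_\rho$ then give all coordinates of the corresponding combination of the tensors $W_{\gamma_m}^{p_m}\otimes\cdots\otimes W_{\gamma_0}^{p_0}$. These tensors are linearly independent, so $\rho=0$.

Thus both conditions of the lemma imply $I=I_0$, and we assume this equality. The scheme $\rep_{Q,I}(\dd)$ then has underlying set $\CZ_Q(\dd)$. For a loop $\gamma$ at $i$ we have $\gamma^{d_i-1}\notin I$, so $N_\gamma$ makes $V_i$ a free $k[x]/(x^{d_i})$-module. By Voigt's lemma for this module, the scheme of matrices with zero $d_i$-th power has tangent space of dimension $d_i^2-d_i$ at $N_\gamma$. Hence \eqref{voigt} gives $\dim_k\Ext^1_\Lambda(N,N)=\dim\CZ_Q(\dd)-\dim\CX$, and the lemma follows.
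\end{proof}

\begin{proof}[Deduction of Theorems~\ref{main}, \ref{embed} and~\ref{ci}]
As in \cite{LZ}, we use Bongartz's geometric Morita equivalence \cite{Bon}. It identifies the variety of $B$-modules with the composition multiplicities of $M$ with the bundle $\GL(d)\times^G\rep_{Q,I}(\dd)_{\rm red}$ over $\CO_S=\GL(d)/G$, and it identifies $\ov{\CO}_M$ with $\GL(d)\times^G\CX$. Principal $G$-bundles are Zariski locally trivial. So $\ov{\CO}_M$ is covered by open sets which are products of $\CX$ with smooth varieties, the point $S$ corresponding to $0$. Such products commute with normalization. They preserve the total dimension of local cohomology, the embedding codimension and the local complete intersection property.

Theorem~\ref{ci} is therefore equivalent to Theorem~\ref{ciquiver}. The closure of every orbit in $\CX$ contains $0$, so the tangent space of $\CX$ has the largest dimension at $0$. Theorem~\ref{embed} now follows from Theorem~\ref{tangent}, because
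$$
\dim\rep_Q(\dd)=\dim_k\Ext^1_B(S,S),\quad
\dim\CX=\dim_k\End_B(S)-\dim_k\End_B(M).
$$
In Theorem~\ref{main}, (1) implies (2), and each of (2) and (3) implies (4) by Theorem~\ref{sphere} and Lemma~\ref{translate}. If (4) holds, we may choose $I=I_0$, and then $\CX=\CZ_Q(\dd)$. This gives (1), (3) and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
Condition (c) says that (4) holds and $Q$ has no loops. Each of the other conditions in the corollary implies (2) or (3), and hence (4). So we may assume (4). Then $\ov{\CO}_M$ is normal, and it is regular if and only if $Q$ has no loops. This proves the equivalence of (a), (b) and (c). It also proves the last assertion, as $\Ext^1_B(S_i,S_i)$ embeds in $\Ext^1_A(S_i,S_i)$.

Let $k=\BC$ and suppose that there is a loop at $i$, so that $d_i\geq2$. Along the subregular orbit, $\CN(d_i)$ is locally the product of a manifold and the surface $xy=z^{d_i}$ (see \cite{Slo}). The link of this surface singularity has first homology group $\BZ/d_i\BZ$. Thus the integral local homology of $\ov{\CO}_M$ has torsion at some point, and $\ov{\CO}_M$ is not a topological manifold.
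\end{proof}

\section{Tangent spaces and noncommutative identities}

In this section we prove Theorem~\ref{tangent}. As in \cite[Section~4]{LZ}, torus weights force certain equations of $\CX$ to consist of monomials along paths. We then transfer these equations from $N$ to a direct sum of copies of $N$ which contains $\Lambda$.

Using a composition series of $N$, fix a basis $v_1,\ldots,v_r$ of $V$ such that each $v_a$ lies in some $V_{i_a}$ and all $N_\alpha$ are strictly upper triangular. Let $E_{ab}$ be the matrix units, and put $e_a=E_{aa}$. Let $T\subseteq G$ be the diagonal torus, with coordinate characters $\chi_1,\ldots,\chi_r$. We write $X_{\rho,a,b}$ for the $(a,b)$-entry of $X_\rho$.

Let $Q_1(i,j)$ be the set of arrows from $i$ to $j$. For $c\in k^{Q_1(i,j)}$ and $x\in\Hom_k(V_i,V_j)$, we denote by $c\otimes x$ the representation with matrices $c_\alpha x$ for $\alpha\in Q_1(i,j)$, and zero for the other arrows. For $a\neq b$, the representations $c\otimes E_{ab}$ form the weight space of $\rep_Q(\dd)$ of weight $\chi_a-\chi_b$.

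For $n\geq1$, let $U_n\subseteq\GL(V\otimes k^n)$ be the group of block upper unitriangular matrices $u=(u_{ab})$, with blocks of size $n\times n$, such that $u_{ab}=0$ whenever $i_a\neq i_b$. In particular, $TU_1$ is a Borel subgroup of $G$.

\begin{lem}\label{transfer}
Let $F$ be a polynomial in noncommuting variables $x_\alpha$, $\alpha\in Q_1$, and $y_a$, $1\leq a\leq r$. If the identity
$$
F\bigl(N_\alpha\otimes1;\,u(e_a\otimes1)u^{-1}\bigr)=0\qquad\text{for all }u\in U_n
$$
holds for $n=1$, then it holds for every $n$.
\end{lem}

\begin{proof}
Treat the $u_{ab}$ with $a<b$ and $i_a=i_b$ as free noncommuting variables, and let $u$ be the resulting unitriangular $r\times r$-matrix. Call a word $u_{p_1q_1}\cdots u_{p_mq_m}$ \emph{$(a,b)$-ordered} if
$$
a\leq p_1<q_1\leq p_2<q_2\leq\cdots\leq p_m<q_m\leq b.
$$
For the empty word this means $a\leq b$. The matrices whose $(a,b)$-entry is a combination of $(a,b)$-ordered words, for all $a$ and $b$, form an algebra. This algebra contains $N_\alpha$, $e_a$, $u$ and $u^{-1}=\sum_{m<r}(1-u)^m$. Hence it contains $F(N_\alpha;ue_au^{-1})$.

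By assumption, the entries of the last matrix become zero when the variables are made to commute. Distinct ordered words give distinct commutative monomials, so the entries are already zero in the free algebra. We may therefore substitute $n\times n$-matrices for the variables.
\end{proof}

\begin{lem}\label{arrow}
Let $\beta$ be a non-zero linear combination of arrows from $i$ to $j$. Then $X_{\beta,a,b}\notin\mm^2+\fa$ for some $a<b$ with $i_a=j$ and $i_b=i$.
\end{lem}

\begin{proof}
Assume otherwise. The ideals $\mm^2$ and $\fa$ are $T$-stable, so for each such pair $a<b$ there is $f_{ab}\in\mm^2$, of the same weight as $X_{\beta,a,b}$, with $X_{\beta,a,b}-f_{ab}\in\fa$.

The representations $W\in U_1\ast N$ are strictly upper triangular. On them we may discard each monomial of $f_{ab}$ which contains a variable $X_{\alpha,p,q}$ with $p\geq q$. For a remaining monomial, the roots $\chi_p-\chi_q$ attached to its variables add up to $\chi_a-\chi_b$, so the intervals $[p,q]$ subdivide $[a,b]$. The monomial therefore has the form
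$$
X_{\alpha_1,c_0,c_1}X_{\alpha_2,c_1,c_2}\cdots X_{\alpha_m,c_{m-1},c_m},
\qquad a=c_0<\cdots<c_m=b,\quad m\geq2.
$$
Its value at $W$, multiplied by $E_{ab}$, equals $e_{c_0}W_{\alpha_1}e_{c_1}\cdots W_{\alpha_m}e_{c_m}$. Summing over $a$ and $b$, we obtain a noncommutative polynomial $F$, with at least two letters $x_\alpha$ in each word, such that $W_\beta=F(W_\alpha;e_a)$ for all $W\in U_1\ast N$. After conjugation, Lemma~\ref{transfer} gives
\begin{equation}\label{ampl}
N_\beta\otimes1=F\bigl(N_\alpha\otimes1;\,u(e_a\otimes1)u^{-1}\bigr)
\qquad\text{for all $n\geq1$ and }u\in U_n.
\end{equation}

Since $N$ is a faithful $\Lambda$-module, we can embed $\Lambda$ in $N^n=V\otimes k^n$ for some $n$. Consider the chain of subspaces $\langle v_1,\ldots,v_a\rangle\otimes k^n$, $0\leq a\leq r$, and the chain of submodules $\rad^2\Lambda\subseteq\rad\Lambda\subseteq\Lambda$. Both are compatible with the decomposition into the spaces $V_i\otimes k^n$. Any two flags in a vector space have a common adapted basis, and we choose such a basis in each $V_i\otimes k^n$.

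Let $L_a$ be spanned by the basis vectors which first appear in step $a$ of the first chain. Then $L_a$ lies in $V_{i_a}\otimes k^n$ and projects isomorphically onto $v_a\otimes k^n$. The inverses of these projections define $u\in U_n$ with $u(v_a\otimes k^n)=L_a$. The idempotents $u(e_a\otimes1)u^{-1}$ are diagonal in the chosen basis, so they preserve $\Lambda$, $\rad\Lambda$ and $\rad^2\Lambda$. Consequently the right-hand side of \eqref{ampl} maps $\Lambda$ into $\rad^2\Lambda$. Applying it to $1\in\Lambda$, we find $\beta\in\CR_Q^2+I=\CR_Q^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangent}]
The linear functions $\tr X_\gamma$ vanish on $\CX$, which gives one inclusion. The space $\CT_{\CX,0}$ is $G$-stable, so it is the sum of its weight spaces.

Suppose that it does not contain the whole weight space of some $\chi_a-\chi_b$, $a\neq b$. Then $X_{\beta,a,b}$ vanishes on $\CT_{\CX,0}$ for a non-zero combination $\beta$ of arrows from $i_b$ to $i_a$. Applying permutation matrices from $G$, we see that all off-diagonal entries of $X_\beta\colon\rep_Q(\dd)\to\End_k(V)$ vanish on $\CT_{\CX,0}$. They therefore belong to $\mm^2+\fa$, contrary to Lemma~\ref{arrow}.

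Thus $\CT_{\CX,0}$ contains every $c\otimes E_{ab}$ with $a\neq b$. If $i_a=i_b$, the matrix $E_{ab}$ is conjugate under $G$ to $E_{aa}-E_{ab}+E_{ba}-E_{bb}$. Hence $\CT_{\CX,0}$ also contains $c\otimes(E_{aa}-E_{bb})$. These elements span the required space.
\end{proof}

\section{Fixed points of tori and local cohomology}

We now prove Theorem~\ref{sphere}. The use of subtori of codimension one, together with a finite equivariant projection, follows Brion \cite{Bri}. The first lemma is a form of results of Smith theory and of Borel's formula (see \cite{Bor}, \cite{Bri}). We include a proof, since we need it in any characteristic and with a hypothesis at one point only.

\begin{lem}\label{borel}
Let a torus $T$ act on an irreducible affine variety $Z$ with $Z^T=\{z\}$, and assume that $H^\ast_z(Z)$ is one-dimensional. Then for every subtorus $T'$, the space $H^\ast_z(Z^{T'})$ is one-dimensional and lies in degree $2\dim_zZ^{T'}$. Moreover,
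$$
\dim Z=\sum_{T'}\dim_zZ^{T'},
$$
where $T'$ runs over the subtori of codimension one.
\end{lem}

\begin{proof}
We use equivariant cohomology with support in $z$. Characters of a torus $D$ are viewed as linear forms in the polynomial ring $H^\ast(BD)$. Let $D$ act on an affine variety $Y$ with a fixed point $z$, and let $D'$ be a subtorus. The localization theorem says that the kernel and cokernel of
$$
H^\ast_{D,z}(Y)\to H^\ast_{D,z}(Y^{D'})
$$
are annihilated by a product of weights of $k[Y]$ which are non-trivial on $D'$. Indeed, $Y\setminus Y^{D'}$ is covered by finitely many sets $\{f\neq0\}$, where $f$ is an eigenfunction with such a weight. This weight is zero in the equivariant cohomology of $\{f\neq0\}$. So the product of the weights is zero in $H^\ast_D(Y\setminus Y^{D'})$. It therefore annihilates $H^\ast_{D,z}(Y,j_!\Ql)$, where $j$ is the inclusion of $Y\setminus Y^{D'}$.

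Take $Y=Z$ and $D=D'=T'$. The $H^\ast(BT')$-module $H^\ast_{T',z}(Z)$ is free of rank one, because its Leray spectral sequence has a single row. By localization, $H^\ast_{T',z}(Z^{T'})=H^\ast(BT')\otimes H^\ast_z(Z^{T'})$ has rank one too. The local cohomology of any variety is non-zero in twice the local dimension, as one sees by duality from the fundamental class. This proves the first assertion.

It follows that $H^\ast_{T,z}(Z^{T'})$ is free of rank one over $H^\ast(BT)$. Restriction to $Z^T=\{z\}$ sends a generator to a non-zero homogeneous polynomial $p_{T'}$ of degree $\dim_zZ^{T'}$. Write $p$ for the polynomial attached to the trivial subtorus. By localization, $p$ is a product of non-zero characters, up to a scalar.

Let $T'$ have codimension one, say $T'=\Ker\chi$. Localization on $Z^{T'}$ shows that $p_{T'}$ is a scalar multiple of a power of $\chi$. Localization from $Z$ to $Z^{T'}$ shows that $p/p_{T'}$ is a polynomial not divisible by $\chi$. Hence $\chi$ occurs in $p$ with multiplicity $\dim_zZ^{T'}$. Adding these multiplicities gives the formula.
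\end{proof}

\begin{lem}\label{cover}
Let $f:Y'\to Y$ be a finite surjective morphism of varieties, not necessarily irreducible. If $f^{-1}(y)=\{z\}$ and $Y\setminus\{y\}$ is smooth, then $H^m_y(Y)\to H^m_z(Y')$ is injective for all $m\geq1$.
\end{lem}

\begin{proof}
Over each connected component of $Y\setminus\{y\}$, choose a component of $Y'$ which dominates it. By Poincar\'e duality on the base, its fundamental class gives a map $f_\ast\Ql\to\Ql$, whose composition with $\Ql\to f_\ast\Ql$ is multiplication by the degree. So $\Ql\to f_\ast\Ql$ splits over $Y\setminus\{y\}$.

Let $j$ and $j'$ be the inclusions of $Y\setminus\{y\}$ and $Y'\setminus\{z\}$. The splitting shows that $(R^qj_\ast\Ql)_y\to(R^qj'_\ast\Ql)_z$ is injective for all $q$. These stalks, taken modulo constants when $q=0$, are $H^{q+1}_y(Y)$ and $H^{q+1}_z(Y')$.
\end{proof}

Given vertices $i$ and $j$, choose $a\neq b$ with $i_a=j$ and $i_b=i$, and put
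$$
C_{ij}=\{c\in k^{Q_1(i,j)}\mid c\otimes E_{ab}\in\CX\},\qquad c_{ij}=\dim C_{ij}.
$$
Since $\CX$ is $G$-stable, $C_{ij}$ is a closed cone independent of the choice of $a$ and $b$. No such choice exists if $i=j$ and $d_i=1$. In that case there is no loop at $i$, because $I$ is admissible, and we put $C_{ii}=0$.

By Noether normalization there are linear maps $p_{ij}:k^{Q_1(i,j)}\to k^{c_{ij}}$ whose restrictions to $C_{ij}$ are finite and surjective. Let $Q'$ be the quiver with vertex set $Q_0$ and $c_{ij}$ arrows from $i$ to $j$. We obtain a $G$-equivariant linear map
$$
\pi:\rep_Q(\dd)\to\rep_{Q'}(\dd),\qquad\pi(c\otimes x)=p_{ij}(c)\otimes x.
$$

\begin{lem}\label{finite}
The restriction of $\pi$ to $\CX$ is a finite morphism.
\end{lem}

\begin{proof}
Let $Y$ be the set of strictly upper triangular representations in $\CX$. Suppose that $Y\cap\Ker\pi$ contains $W\neq0$. The weights of the non-zero components of $W$ are positive roots. They span a strictly convex cone, and no two of them are proportional. Hence some one-parameter subgroup of $T$ is zero on one of these weights and positive on the others. The limit of $W$ under this subgroup is $c\otimes E_{ab}$ with $0\neq c\in C_{ij}\cap\Ker p_{ij}$, which is impossible. So $Y\cap\Ker\pi=\{0\}$.

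A one-parameter subgroup which is positive on all positive roots gives positive gradings on the spaces of strictly upper triangular representations of $Q$ and $Q'$. By the graded Nakayama lemma, $\pi|_Y$ is finite. Put $P=TU_1$. The composition
$$
G\times^PY\to G\times^P\rep_{Q'}(\dd)\simeq G/P\times\rep_{Q'}(\dd)\to\rep_{Q'}(\dd)
$$
is then proper. It factors through $G\times^PY\to\CX$, which is surjective because it is proper and its image contains $\CO_N$. Thus $\pi|_{\CX}$ is a proper morphism of affine varieties, and so it is finite.
\end{proof}

For the rest of the section, $Z$ and $z$ satisfy the assumptions of Theorem~\ref{sphere}.

\begin{lem}\label{dimension}
We have $c_{ii}\leq1$ for all $i$, and $\dim\CX=\dim\CZ_{Q'}(\dd)$.
\end{lem}

\begin{proof}
The morphism $Z\to\rep_{Q'}(\dd)$ is finite and $G$-equivariant, so its fibre over $0$ consists of $G$-fixed points. The affine variety $Z$ has a dense orbit of the reductive group $G$, and hence only one closed orbit. So this fibre is $\{z\}$.

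Tori are connected, so $Z^{T'}$ is the preimage of $\CX^{T'}$ for each subtorus $T'$. A diagonal nilpotent matrix is zero, which gives $\CX^T=\{0\}$ and $Z^T=\{z\}$. Thus Lemma~\ref{borel} applies. The only subtori of codimension one which can have further fixed points are $T_{ab}=\Ker(\chi_a-\chi_b)$, $a<b$.

Fix $a<b$, and put $j=i_a$, $i=i_b$ and $Y=\pi(\CX^{T_{ab}})$. The map $Z^{T_{ab}}\to Y$ is finite and surjective, and $z$ is the only point over $0$. In particular, $\dim_zZ^{T_{ab}}=\dim_0Y$. A representation in $\CX^{T_{ab}}$ is a direct sum of a nilpotent representation on $\langle v_a,v_b\rangle$ and representations with zero maps on the other basis vectors.

Suppose that $i\neq j$. Then $\CX^{T_{ab}}=(C_{ij}\otimes E_{ab})\cup(C_{ji}\otimes E_{ba})$. So $Y$ is a union of two vector spaces of dimensions $c_{ij}$ and $c_{ji}$ which meet only at $0$. If both are non-zero, then $H^1_0(Y)\neq0$. This is excluded by Lemma~\ref{cover}, since $H^\ast_z(Z^{T_{ab}})$ lies in even degree. Hence $\dim_0Y=c_{ij}+c_{ji}$.

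Suppose that $i=j$. Then $\CX^{T_{ab}}$ consists of the representations $c\otimes x$, where $c\in C_{ii}$ and $x$ is a nilpotent endomorphism of $\langle v_a,v_b\rangle$. So $Y=\{0\}$ if $c_{ii}=0$, and otherwise $Y$ is an affine cone over $\BP^{c_{ii}-1}\times\BP^1$. If $c_{ii}\geq2$, the second Betti number of this product is two, and the Gysin sequence gives
$$
H^3_0(Y)=H^2(Y\setminus\{0\},\Ql)\neq0.
$$
This is excluded in the same way. Hence $c_{ii}\leq1$ and $\dim_0Y=2c_{ii}$.

The formula of Lemma~\ref{borel} now reads
\[
\dim\CX=\sum_{i\neq j}c_{ij}d_id_j+\sum_ic_{ii}(d_i^2-d_i)=\dim\CZ_{Q'}(\dd).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Every linear combination of loops acts nilpotently on the representations in $\CX$, so $\pi(\CX)\subseteq\CZ_{Q'}(\dd)$. By Lemmas~\ref{finite} and~\ref{dimension}, the morphism $\CX\to\CZ_{Q'}(\dd)$ is finite and surjective.

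Put $N'=\pi(N)$. The orbits of $N$ and $N'$ have the same dimension, so the inclusion of vector spaces $\End(N)\subseteq\End(N')$ is an equality. Both orbit maps are separable, because the kernels of their differentials are these endomorphism spaces. Hence both orbits are isomorphic to $G/\Aut(N)$, and our finite morphism is birational. Its target is normal, so it is an isomorphism.

In particular, $\pi$ is injective on $\CT_{\CX,0}$. By Theorem~\ref{tangent}, every $p_{ij}$ is then injective, and hence bijective. Thus $Q\simeq Q'$ has at most one loop at each vertex, and
$$
\CX=\pi^{-1}(\CZ_{Q'}(\dd))=\CZ_Q(\dd).
$$
If $Q$ had an oriented cycle containing no loops, then $\CZ_Q(\dd)$ would contain a representation on which this cycle acts as a non-zero idempotent. All representations in $\CX$ are nilpotent, so $Q$ is almost acyclic.
\end{proof}

\section{Relations and complete intersections}

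In this section $Q$ has no oriented cycles. The main step towards Theorem~\ref{ciquiver} is Proposition~\ref{minimal}, which says that minimal relations of $\Lambda$ give minimal generators of $\fa$.

For $\Sigma\subseteq Q_0$, put $H_l=\End_k(V_l)$ if $l\in\Sigma$, and $H_l=k\eps_l$ otherwise. Here $\eps_l$ is viewed as the projection of $V$ onto $V_l$. Let $\Gamma_\Sigma$ be the algebra of polynomial maps $\rep_Q(\dd)\to\End_k(V)$ generated by the $X_\alpha$ and the constant maps with values in the spaces $H_l$. Then
\begin{equation}\label{free}
\Gamma_\Sigma=\bigoplus H_{l_m}X_{\alpha_m}H_{l_{m-1}}\cdots X_{\alpha_1}H_{l_0}
\simeq\bigoplus H_{l_m}\otimes\cdots\otimes H_{l_0},
\end{equation}
where the sums run over the paths $\alpha_m\cdots\alpha_1$, $m\geq0$, with consecutive vertices $l_0,\ldots,l_m$. It suffices to check this for $\Sigma=Q_0$. A product formed with matrix units is a matrix unit times a monomial, and it determines the path and all the units used.

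In particular, $\Gamma_\varnothing=kQ$. Let $\CI_\Sigma\subseteq\Gamma_\Sigma$ be the ideal of maps vanishing on $\CX$, let $\CJ_\Sigma$ be the ideal generated by the $X_\alpha$, and put $\CK_\Sigma=\CJ_\Sigma\CI_\Sigma+\CI_\Sigma\CJ_\Sigma$. Thus $\CK_\varnothing=\CR_QI+I\CR_Q$.

\begin{lem}\label{entries}
Let $\rho\in\eps_jkQ\eps_i$. If all entries of $X_\rho$ belong to $\mm\fa$, then $X_\rho\in\CK_{Q_0}$.
\end{lem}

\begin{proof}
The centre of $G$ gives a $\BZ^{Q_0}$-grading of $R$ for which $\fa$ is homogeneous. The entries of $X_\alpha$ have degree $\delta_{s(\alpha)}-\delta_{t(\alpha)}$, where $(\delta_i)$ is the standard basis. Let $R_{i,j}$ be the component of degree $\delta_i-\delta_j$. As $Q$ has no oriented cycles, it is spanned by the monomials with one variable for each arrow of a path from $i$ to $j$. So $\eps_j\Gamma_{Q_0}\eps_i$ consists of all $d_j\times d_i$-matrices over $R_{i,j}$.

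An entry of $X_\rho$ is a sum of products $xf\in R_{i,j}$, where $x=X_{\alpha,c,c'}$ is a variable and $f\in\fa$. The description of the monomials shows that
$$
f\in R_{t(\alpha),j}\cdot R_{i,s(\alpha)}\simeq R_{t(\alpha),j}\otimes R_{i,s(\alpha)}.
$$
Pull these polynomials back along $g\mapsto g\ast N$. The two tensor factors give functions of disjoint sets of components of $g$, since there is no path from $t(\alpha)$ to $s(\alpha)$. Therefore $f$ is a sum of products $pq$ with $p\in R_{t(\alpha),j}$, $q\in R_{i,s(\alpha)}$, and $p\in\fa$ or $q\in\fa$. For any matrix unit $E_{ab}\in\Hom_k(V_i,V_j)$ we then have
\[
pxq\,E_{ab}=(pE_{ac})X_\alpha(qE_{c'b})\in\CK_{Q_0}.\qedhere
\]
\end{proof}

We shall remove the vertices from $\Sigma$ one at a time. The normalized trace on $\End_k(V_l)$ is not available when the characteristic divides $d_l$, and we use the following lemma instead.

\begin{lem}\label{scalar}
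Let $1,h_1,\ldots,h_m$ be linearly independent in $\End_k(V_l)$, and let $x_1,\ldots,x_m\in\End_k(V_l)$. If the function $g\mapsto\sum_\nu\tr(g^{-1}h_\nu gx_\nu)$ is constant on $\GL(V_l)$, then all $x_\nu$ are scalar matrices.
\end{lem}

\begin{proof}
Multiplying by $\det g$, we see that $\sum_\nu\tr(\adj(g)h_\nu gx_\nu)=0$ for every singular matrix $g$. Fix non-zero $v\in V_l$ and $\xi\in V_l^\ast$, and consider the vector space of matrices $g$ with $gv=0$ and $\xi g=0$. A general such $g$ has corank one, and then $\adj(g)$ is a non-zero multiple of $v\xi$. Hence $\sum_\nu\xi h_\nu gx_\nu v=0$ on the whole space. Taking $g=w\eta$, we get
$$
\sum_\nu\xi(h_\nu w)\,\eta(x_\nu v)=0\qquad\text{whenever }\xi(w)=0\text{ and }\eta(v)=0.
$$
For fixed $v$ and $\eta$ with $\eta(v)=0$, this says that $\sum_\nu\eta(x_\nu v)h_\nu$ preserves every line. So it is scalar, and all $\eta(x_\nu v)$ vanish. Thus each $x_\nu$ preserves every line as well.
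\end{proof}

\begin{lem}\label{descent}
If $l\notin\Sigma$, then $\CK_{\Sigma\cup\{l\}}\cap\Gamma_\Sigma=\CK_\Sigma$.
\end{lem}

\begin{proof}
We may assume that $d_l\geq2$. We omit the subscript $\Sigma$, and mark the objects attached to $\Sigma\cup\{l\}$ with a plus sign. Put $\eps=\eps_l$ and $G^l=\{g\in G\mid g_l=1\}$. A bar denotes reduction modulo $\CI$. All elements of $\Gamma$ are $\GL(V_l)$-equivariant maps, so such an element lies in $\CI$ as soon as it vanishes on $G^l\ast N$. We shall construct a $\Gamma$-bimodule map $\theta:\CI^+\to\CI/\CK$ which extends the projection of $\CI$ and vanishes on $\CK^+$. This will prove the lemma.

\emph{Step 1.} Let $G'$ and $G''$ be the products of the groups $\GL(V_i)$ over the vertices $i$ with a path of positive length from $l$ to $i$, and from $i$ to $l$, respectively. These sets of vertices are disjoint. Put $F'=k[G']\otimes V$ and $F''=V^\ast\otimes k[G'']$. By evaluation at $g\ast N$, the algebra $\Gamma$ acts on $F'$ from the left and on $F''$ from the right. On $G^l\ast N$, elements of $\Gamma\eps$ depend only on the component in $G'$, and elements of $\eps\Gamma$ only on the component in $G''$. This gives $\Gamma$-linear embeddings
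$$
\ov\Gamma\eps\subseteq F'\otimes V_l^\ast,\qquad
\eps\ov\Gamma\subseteq V_l\otimes F'',\qquad
D:=\ov\Gamma\eps\otimes\eps\ov\Gamma\subseteq F\otimes\End_k(V_l),
$$
where $F=F'\otimes F''$. We view $F$ as a space of maps $G^l\to\End_k(V)$.

For $h\in\End_k(V_l)$ and $\zeta=\sum\varphi\otimes\psi\in D$, let $\zeta[h]\in F$ be the map $g\mapsto\sum\varphi(g\ast N)\,h\,\psi(g\ast N)$. On $F\otimes\End_k(V_l)$ this operation is given by $(y\otimes x)[h]=\tr(hx)\,y$.

\emph{Step 2.} Consider the subbimodule $D_0=D\cap(F\otimes1)$. Let $y\otimes1\in D_0$, and write $y=\sum_qw_q\otimes w'_q$ with both families $(w_q)$ and $(w'_q)$ linearly independent. Then
$$
y\otimes1=\sum_q\sum_{i_a=l}(w_q\otimes v_a^\ast)\otimes(v_a\otimes w'_q).
$$
The left factors are linearly independent, and so are the right factors. Hence they belong to $\ov\Gamma\eps$ and $\eps\ov\Gamma$, respectively. Their values have rank at most one, while $\eps\Gamma\eps=k\eps$ and $d_l\geq2$. So they belong to $\ov\CJ\eps$ and $\eps\ov\CJ$.

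Fix one index $a$ with $i_a=l$. We have shown that $y\otimes1\mapsto y\otimes e_a$ is a bimodule map $D_0\to\ov\CJ\eps\otimes\eps\ov\CJ$. Multiplication is a well-defined bimodule map from the latter space to $\Gamma/\CK$. The composition $\tau:D_0\to\Gamma/\CK$ satisfies
\begin{equation}\label{tau}
\tau(y\otimes1)(g\ast N)=(y\otimes e_a)[1](g)=y(g)\qquad\text{for }g\in G^l.
\end{equation}

\emph{Step 3.} Choose a basis $1,h_1,\ldots,h_m$ of $\End_k(V_l)$. By \eqref{free}, there is a decomposition of $\Gamma$-bimodules
$$
\Gamma^+=\Gamma\oplus\bigoplus_{\nu=1}^m\Gamma h_\nu\Gamma,\qquad
\Gamma h_\nu\Gamma\simeq\Gamma\eps\otimes\eps\Gamma.
$$
For $\varphi\in\Gamma^+$, let $\varphi_0\in\Gamma$ be its first component, and let $\ov\varphi_\nu\in D$ be the images of the others. Suppose that $\varphi\in\CI^+$. For $g\in G^l$ and $u\in\GL(V_l)\subseteq G$, equivariance gives
$$
0=u^{-1}\varphi(ug\ast N)u=\varphi_0(g\ast N)+\sum_\nu\ov\varphi_\nu[u^{-1}h_\nu u](g).
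$$
Apply Lemma~\ref{scalar} to each coordinate with respect to a basis of $F$. It follows that $\ov\varphi_\nu=y_\nu\otimes1\in D_0$ for some $y_\nu\in F$, and that $\varphi_0(g\ast N)+\sum_\nu\tr(h_\nu)y_\nu(g)=0$. By \eqref{tau}, the formula
$$
\theta(\varphi)=(\varphi_0+\CK)+\sum_\nu\tr(h_\nu)\,\tau(\ov\varphi_\nu)
$$
defines a bimodule map $\theta:\CI^+\to\CI/\CK$ which extends the projection of $\CI$.

\emph{Step 4.} The ideal $\CJ$ annihilates $\CI/\CK$ on both sides, so $\theta$ vanishes on $\CJ\CI^+$ and $\CI^+\CJ$. If $\eps\CJ\eps_i\neq0$, then there is no path from $l$ to $i$, and hence $\eps_i\CI^+=\eps_i\CI$. Together with \eqref{free}, this gives
$$
\CJ^+\CI^+=\CJ\CI^++\End_k(V_l)\CJ\CI^+=\CJ\CI^++\End_k(V_l)\CJ\CI.
$$
For $\varphi$ in the last summand we have $\varphi_0\in\CK$ and $\ov\varphi_\nu=0$ for all $\nu$. Thus $\theta$ vanishes on $\CJ^+\CI^+$, and by symmetry on $\CI^+\CJ^+$.
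\end{proof}

Choose elements $\rho_1,\ldots,\rho_n$, each in some $\eps_jI\eps_i$, whose classes form a basis of $I/(\CR_QI+I\CR_Q)$. They generate $I$. We view $X_{\rho_\nu}$ as a $d_j\times d_i$-matrix, so the entries of these matrices define $\rep_{Q,I}(\dd)$.

\begin{prop}\label{minimal}
The entries of $X_{\rho_1},\ldots,X_{\rho_n}$ are linearly independent in $\fa/\mm\fa$.
\end{prop}

\begin{proof}
Let $L_{ij}$ be the span of those $\rho_\nu$ which lie in $\eps_jI\eps_i$. Taking entries defines a $G$-linear map
$$
\bigoplus_{i\neq j}L_{ij}\otimes\Hom_k(V_i,V_j)^\ast\to\fa/\mm\fa.
$$
The $G$-modules $\Hom_k(V_i,V_j)^\ast$ occurring here are simple, and no two are isomorphic. A non-zero kernel would therefore contain $\rho\otimes\Hom_k(V_i,V_j)^\ast$ for some $0\neq\rho\in L_{ij}$. Lemma~\ref{entries} and repeated use of Lemma~\ref{descent} would give $\rho\in\CR_QI+I\CR_Q$, contrary to the choice of the $\rho_\nu$.
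\end{proof}

\begin{proof}[Proof of Theorem~\ref{ciquiver}]
Let $P_\bullet$ be the minimal projective resolution of $\Lambda$ over $\Lambda^e=\Lambda\otimes\Lambda^{\rm op}$. We use the following standard facts (see \cite{BK}). The summands of $P_0$, $P_1$ and $P_2$ are indexed by the vertices, the arrows and the $\rho_\nu$, and $P_3=0$ if and only if $\gldim\Lambda\leq2$. The complex $C^\bullet=\Hom_{\Lambda^e}(P_\bullet,\End_k(V))$ computes $\Ext^\ast_\Lambda(N,N)$. Its differential $\partial^1:C^1\to C^2$ is the derivative of $(X_{\rho_1},\ldots,X_{\rho_n})$ at $N$.

Assume that $\CX$ is a local complete intersection, and let $c$ be its codimension in $\rep_Q(\dd)$. The assumption at the point $0$ gives $\dim_k\fa/\mm\fa=c$. Choose integers $w_i$ with $w_{t(\alpha)}>w_{s(\alpha)}$ for all arrows, and give the entries of $X_\alpha$ the degree $w_{t(\alpha)}-w_{s(\alpha)}$. This is a positive grading of $R$ for which $\fa$ and the entries of the $X_{\rho_\nu}$ are homogeneous. By Proposition~\ref{minimal}, these entries can be completed to a system of $c$ homogeneous generators of $\fa$. Such a system is a regular sequence.

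Hence the domain $k[\CX]$ is a quotient of $k[\rep_{Q,I}(\dd)]$ by a regular sequence of homogeneous elements of positive degree. A positively graded ring is a domain if its quotient by one such non-zero-divisor $f$ is a domain, since each non-zero element is a power of $f$ times an element outside $(f)$. By induction, $\rep_{Q,I}(\dd)$ is integral.

The variety $\CX$ is smooth at $N$, so the $c$ generators have linearly independent differentials there. In particular, $\partial^1$ is surjective. This implies that $\Ext^2_\Lambda(N,N)=0$ and $\partial^2=0$. The $\Lambda^e$-module $\End_k(V)=V\otimes V^\ast$ is faithful, so $P_2$ embeds in a direct sum of its copies. Thus $\partial^2=0$ forces the map $P_3\to P_2$ to be zero, and $\gldim\Lambda\leq2$.

Conversely, assume the three conditions and $\Ext^1_\Lambda(N,N)=0$. Since $C^3=0$ and $\Ext^2_\Lambda(N,N)=0$, the map $\partial^1$ is surjective. So $\rep_{Q,I}(\dd)$ is smooth at $N$, of codimension equal to the number of its defining equations. Being irreducible, it is a generically reduced complete intersection, and hence it is reduced. By \eqref{voigt} the orbit of $N$ is open in it, so it coincides with $\CX$.
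\end{proof}

We finish with the example announced in the introduction.

\begin{prop}\label{example}
There is a quiver $Q$ without oriented cycles which has faithful representations $N$ and $N'$ with the same dimension vector and isomorphic graded algebras of self-extensions, such that $\ov{\CO}_N$ is a complete intersection and $\ov{\CO}_{N'}$ is not a local complete intersection.
\end{prop}

\begin{proof}
Let $Q$ have arrows $\alpha,\beta:1\to2$ and $\gamma:1\to3$, and let $\dd=(3,2,2)$. In both representations let $\alpha$ and $\beta$ send $(x,y,z)$ to $(x,y)$ and $(y,z)$, respectively. Put
$$
N_\gamma(x,y,z)=(x,z),\qquad N'_\gamma(x,y,z)=(x,y).
$$
Both representations are faithful. The maps $\alpha$ and $\beta$ form an indecomposable preinjective Kronecker module, and $\gamma$ is surjective, so both endomorphism algebras equal $k$. Hence both orbits have dimension $16$ in the $18$-dimensional space $\rep_Q(\dd)$. By \eqref{voigt}, both algebras of self-extensions are $k\oplus k^2$, concentrated in degrees $0$ and $1$.

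The $4\times3$-matrix formed by $W_\alpha$ and $W_\gamma$ has rank at most two on $\ov{\CO}_{N'}$. This condition defines an irreducible variety of codimension two, which must equal $\ov{\CO}_{N'}$. Its ideal is minimally generated by four cubic minors, so it is not a complete intersection at $0$.

Let $a_1,a_2$ be the rows of $W_\alpha$ and $b_1,b_2$ the rows of $W_\beta$. Using the cross product, define the column vector
$$
\mu(W)=a_1\times b_2-a_2\times b_1\in V_1.
$$
Then $\mu(g\ast W)=\det(g_2)\det(g_1)^{-1}g_1\mu(W)$, and $\mu(N)=(0,-1,0)$. So the two equations $W_\gamma\mu(W)=0$ define a $G$-stable scheme $Y$ containing $N$. Each component of $Y$ has dimension at least $16$.

The part of $Y$ where $\mu\neq0$ is a vector bundle of rank $4$ over a non-empty open subset of $k^{12}$. The fibres of the cross product $k^3\times k^3\to k^3$ have dimension $3$ over non-zero vectors and $4$ over zero. Hence the pairs $(W_\alpha,W_\beta)$ with $\mu=0$ form a set of dimension $9$, and the remaining part of $Y$ has dimension $15$. Therefore $Y$ is an irreducible and generically reduced complete intersection of dimension $16$. It follows that $Y=\ov{\CO}_N$.
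\end{proof}

\end{document}
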